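# Affine Springer fibers over close fields by Newton's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartling and Ito proved that lattice quotients of affine Springer fibers, and with them twisted $\kappa$-orbital integrals, are locally constant in families of close local fields. We give a shorter and more elementary proof, which trivializes the affine Springer fiber itself together with its lattice action. We then deduce the base change and standard endoscopic fundamental lemmas in every positive characteristic, without using Deligne's theory of close fields.

## 1. Introduction

This paper gives a simpler proof of the local constancy theorem of Bartling–Ito [BI] and of the two fundamental lemmas that follow from it. Before [BI], the endoscopic lemma for spherical Hecke algebras over local function fields was known for large $p$ [CCH] and for $p$ above twice the Coxeter number [Wan]. We prove the main results of [BI] in their original generality, and we use no result of that paper.

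### 1.1. Main results and the method

Let $k$ be a perfect field of characteristic $p$, and put $F_\infty=k((\pi_\infty))$. For $i\ge1$ let $F_i$ be a finite totally ramified extension of $W(k)[1/p]$ of degree at least $i$, with uniformizer $\pi_i$. The rings of integers satisfy $\mathcal O_i/\pi_i^n=k[\pi]/\pi^n$ for $n\le i\le\infty$.

Following Li-Huerta [LH], let $\mathcal O\subset\prod_{i\le\infty}\mathcal O_i$ consist of the tuples $x$ such that, for each $n$, we have $x_i\equiv x_\infty \bmod \pi^n$ for $i\gg0$. Put
$$\pi=(\pi_i),\qquad F=\mathcal O[1/\pi],\qquad S=\operatorname{Spec}\mathcal O/\pi .$$
The points of $S$ are the indices $i\le\infty$, and a subscript $i$ denotes a fiber. *Shrinking* means discarding finitely many finite indices. A quantity is *locally constant* if its value for $i\gg0$ equals its value at $\infty$. We abbreviate "perfectly finitely presented" to *pfp*.

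Let $\mathcal G$ be a pinned quasi-split reductive group over $W(k)$, with Borel subgroup $\mathcal T\mathcal U$. Let $\mathcal P$ be a parahoric $\mathcal O$-model of $G=\mathcal G_F$ (see §2.3). For a perfect $\mathcal O/\pi$-algebra $R$, put $W_{\mathcal O}(R)=W(R)\widehat\otimes_{W(\mathcal O/\pi)}\mathcal O$. The affine Grassmannian $\mathrm{Gr}_{\mathcal P}$ is the étale sheafification of
$$R\mapsto G(W_{\mathcal O}(R)[1/\pi])/\mathcal P(W_{\mathcal O}(R)).$$

Fix a cyclic extension $\tilde k/k$ of degree $r$ and a generator of its Galois group, taken to be Frobenius when $k$ is finite. Base change to $W(\tilde k)$ followed by Weil restriction turns $G,\mathcal P$ into groups $\widetilde G,\widetilde{\mathcal P}$ of the same kind, on which the generator induces an automorphism $\theta$.

Let $\delta\in\widetilde G(F)$ be such that $N\delta=\delta\,\theta(\delta)\cdots\theta^{r-1}(\delta)$ is fiberwise strongly regular semisimple. Let $Z\subset\mathrm{Gr}_{\widetilde{\mathcal P}}$ be a pfp locally closed subscheme stable under $L^+\widetilde{\mathcal P}$, such as a Schubert cell. The twisted affine Springer fiber and the twisted centralizer are
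$$X=\{[g]\in\mathrm{Gr}_{\widetilde{\mathcal P}}:[g^{-1}\delta\theta(g)]\in Z\},\qquad T=\{t\in\widetilde G:t^{-1}\delta\theta(t)=\delta\}.$$
For $r=1$ these are the usual ones. After shrinking, the tori $T_i$ have a common lattice $\Lambda$ of inertia-invariant cocharacters (§4.1). It defines an étale group scheme $\underline\Lambda$, which acts on $X$ through $\lambda\mapsto\lambda(\pi)$.

**Theorem 1.1.**

1. *The sheaf $\mathrm{Gr}_{\mathcal P}$ is an increasing union, along closed immersions, of perfections of finitely presented projective $S$-schemes.*
2. *After shrinking, there is a $\underline\Lambda$-equivariant isomorphism $X\simeq X_\infty\times_kS$.*
3. *The sheaf $X$ is a perfect scheme, locally pfp over $S$. Wherever $\underline\Lambda$ is defined, $\underline\Lambda\backslash X$ is a separated pfp perfect algebraic space.*

Parts (1) and (3) are [BI, Theorems 1.2, 1.3 and 4.12]. Here we prove (2) first. It makes the next theorem, which is [BI, Theorem 5.4], almost immediate. Its notation is recalled in §§2.3 and 5.

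**Theorem 1.2.** *Let $k$ be finite, let $f$ be in the Hecke algebra of $\widetilde{\mathcal P}(\mathcal O_\infty)$, and let $\kappa$ be a character of $H^1(F_\infty,T_\infty)$. Then $TO^{\kappa}_{\delta_i}(f_i)$ is locally constant.*

The method is as follows. Near $\infty$, the rings $W_{\mathcal O}(R)$ and $R[[\pi]]$ agree modulo a high power of $\pi$. A point of $G$ with bounded denominators over one ring therefore gives an approximate point over the other, and Newton's method corrects it to a true point. This identifies bounded parts of the two Grassmannians. Since $X$ is covered by the $\Lambda$-translates of one bounded open set, the identification extends to all of $X$.

### 1.2. Applications

In this subsection $G$ is an unramified reductive group over a local field $K$ of arbitrary positive characteristic.

Let $\widetilde K/K$ be a finite unramified extension. Let $J\subset G(K)$ and $\widetilde J\subset G(\widetilde K)$ be corresponding parahoric subgroups, and let $b$ be the base change homomorphism between the centers of their Hecke algebras [Hai].

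**Theorem 1.3** (Base change fundamental lemma). *Suppose that $\gamma\in G(K)$ is strongly regular semisimple and is $G(K^{\rm sep})$-conjugate to the norm of $\delta\in G(\widetilde K)$. Then $STO_\delta(f)=SO_\gamma(b(f))$ for every $f$ in the center of the Hecke algebra of $\widetilde J$.*

Next let $(H,s,\xi)$ be an unramified endoscopic datum, and let $b_\xi$ be the resulting map of spherical Hecke algebras. Let $\gamma_H\in H(K)$ be strongly $G$-regular semisimple, and let $\gamma\in G(K)$ be its image under an admissible embedding of its centralizer. Let $\kappa$ be the character defined by $s$, and let $\Delta_0$ be the transfer factor of [LS].

**Theorem 1.4** (Standard endoscopic fundamental lemma). *Every spherical function $f$ satisfies $\Delta_0(\gamma_H,\gamma)\,O^\kappa_\gamma(f)=SO_{\gamma_H}(b_\xi(f))$.*

As in [BI], we reduce to the identical statements in characteristic zero. There Theorem 1.3 is due to Haines [Hai]. Theorem 1.4 holds there, in all residue characteristics, by Ngô [Ng], Waldspurger [Wal1, Wal2] and Hales [Hal].

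### 1.3. Relation to previous work

Our proof dispenses with four parts of the argument in [BI].

- The Bhatt–Scholze argument, with its Demazure resolutions and semiample line bundles, need not be repeated in families. Proposition 3.2 replaces it.
- The finiteness proof does not pass through the Grassmannian of a splitting field or through changes of parahoric level. One estimate, Lemma 4.1, covers all cases.
- We need neither the limit theory of perfect algebraic spaces nor a twisted form of the fixed point formula of [GKM]. Counting lattice orbits on $X_i(k)$ suffices.
- Deligne's isomorphism [De] and its compatibility with class field theory are replaced by one cyclic algebra, in Proposition 2.6.

Several ideas are inherited. From [BI] come the overall strategy, the twisted fibers and their reduction by the norm, and the term-by-term treatment of $\Delta_0$. The Iwasawa estimate in Lemma 4.1 goes back to Harish-Chandra. That lemma condenses the finiteness arguments of Kazhdan–Lusztig [KL] and [BI, Proposition 4.5]; see also Chi [Ch]. Lemma 2.1 is an easy case of Tougeron–Elkik approximation [El]. Corollary 2.2 and the extensions in Construction 2.3 are due to Li-Huerta [LH].

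The closest predecessor of Proposition 3.2 is Bando's comparison of Schubert varieties for split groups at hyperspecial level [Ba], which uses the same truncation together with Demazure resolutions. Lemaire [Le] compared orbital integrals over close fields for $\mathrm{GL}_n$. Jiang [Ji] treats base change for depth zero blocks, including the Iwahori case, by the trace formula.

### 1.4. Structure of the article

Section 2 contains the lifting lemmas. Sections 3 and 4 prove Theorem 1.1, and of the numbered results of Section 2 they use only 2.1–2.4. Sections 5, 6 and 7 prove Theorems 1.2, 1.3 and 1.4.

## 2. Lifting in families of close fields

### 2.1. Newton's method

**Lemma 2.1.** *Let $V\subset\mathbb A^m_F$ be a smooth closed subscheme with equations $f=(f_1,\dots,f_l)$. Given $a,b\ge0$, there is an integer $c$ with the following property. Let $D$ be a $\pi$-adically complete, $\pi$-torsion-free $\mathcal O$-algebra, and let $x\in\pi^{-a}D^m$ satisfy $f(x)\in\pi^cD^l$. Then some $y\in V(D[1/\pi])$ satisfies $y-x\in\pi^bD^m$.*

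*Proof.* Let $\mathfrak a=(f)\subset F[z]$, where $z=(z_1,\dots,z_m)$. By smoothness, $F[z]/\mathfrak a^2\to F[z]/\mathfrak a$ has an algebra section. So there is a polynomial map $\Phi$ with $\Phi(z)\equiv z \bmod \mathfrak a$ and $f(\Phi(z))\equiv0\bmod\mathfrak a^2$.

Write out these congruences in terms of the $f_j$. There is an $e\ge0$, independent of $D$, such that the finitely many polynomial coefficients that occur map $\pi^{-a}D^m$ into $\pi^{-e}D$. Hence
$$\Phi(x)-x\in\pi^{c-e}D^m,\qquad f(\Phi(x))\in\pi^{2c-e}D^l .$$
Take $c>e+b$. The iterates $\Phi^j(x)$ then stay in $\pi^{-a}D^m$ and converge to the required point. ∎

Let $A$ be the direct limit of the rings $F$ under shrinking. A finitely presented object over $A$ is defined over $F$ after shrinking, so it has fibers for $i\gg0$ and for $i=\infty$.

**Corollary 2.2.** *The ring $A$ is henselian local with residue field $F_\infty$. For every smooth $A$-scheme $V$, the map $V(A)\to V(F_\infty)$ is surjective.*

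*Proof.* If $x\in F$ and $x_\infty\ne0$, then after shrinking $x$ is a power of $\pi$ times a unit of $\mathcal O$. Thus $A$ is local with residue field $F_\infty$. To lift a point, we may assume that $V$ is affine and defined over $F$. Lift the coordinates of the point to $x\in F^m$. As $f(x)_\infty=0$, shrinking makes $f(x)$ divisible by any given power of $\pi$. The iteration of Lemma 2.1, with $D=\mathcal O$, then produces a point of $V$. It leaves $x_\infty$ fixed, because $\Phi$ is the identity on $V$. The case of étale $V$ says that $A$ is henselian. ∎

### 2.2. Field extensions and tori

**Construction 2.3.** Let $E_\infty/F_\infty$ be finite separable with residue field $k_E$, and put $E^0=F\otimes_{W(k)}W(k_E)$. Lift the Eisenstein polynomial of a uniformizer of $E_\infty$ to a monic polynomial $Q$ over $E^0$. After shrinking, every $Q_i$ is Eisenstein and the discriminant of $Q$ is a unit. Put $E=E^0[\varpi]/Q(\varpi)$ and $A_E=E\otimes_FA$. Then $A_E$ is the unique finite étale $A$-algebra lifting $E_\infty$, and it is again henselian local.

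Fix $n\ge1$. For $i\gg0$ we have $Q_i\equiv Q_\infty\bmod\pi^n$, so $\mathcal O_{E_i}/\pi^n=\mathcal O_{E_\infty}/\pi^n$. Matching $\varpi_i$ with $\varpi_\infty$ gives
$$E_i^\times/(1+\pi^n\mathcal O_{E_i})\simeq E_\infty^\times/(1+\pi^n\mathcal O_{E_\infty}).\tag{2.1}$$
After shrinking, any $x\in A_E^\times$ is a power of $\varpi$ times an integral unit. Its class in (2.1), and in particular its valuation, is therefore locally constant.

From now on $E_\infty/F_\infty$ is Galois, with group $\Gamma$ and inertia group $I$. The action of $\Gamma$ lifts to $A_E$. After shrinking, $E/F$ and all $E_i/F_i$ are Galois with group $\Gamma$, and the latter have inertia group $I$.

Let $H$ be a smooth affine $A$-group. A cocycle of $\Gamma$ in $H(A_E)$ defines an $H$-torsor over $A$, which is smooth. So Corollary 2.2 gives
$$\ker\big(H^1(\Gamma,H(A_E))\to H^1(\Gamma,H(E_\infty))\big)=1.\tag{2.2}$$

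**Lemma 2.4.** *Let $\gamma\in G(A_E)$ with $\gamma_\infty$ strongly regular semisimple. After enlarging $E_\infty$, the torus $\mathcal T$ splits over $E$, and $\gamma=h\gamma_0h^{-1}$ with $h\in G_{\rm sc}(A_E)$ and $\gamma_0\in\mathcal T(A_E)$. Any such expression at $\infty$ lifts. The centralizer of $\gamma$ is $h\mathcal Th^{-1}$, and $\alpha(\gamma_0)-1$ is a unit for every root $\alpha$.*

*Proof.* The conjugation map $G_{\rm sc}\times\mathcal T\to G$ has surjective differential where all the $\alpha-1$ are invertible, so it is smooth there. For $E_\infty$ large, its fiber over $\gamma$ has an $E_\infty$-point, and this point lifts to $A_E$. Strong regularity is an open condition, so it holds on all of $\operatorname{Spec}A_E$. The inclusion of $h\mathcal Th^{-1}$ in the centralizer is thus a fiberwise isomorphism with flat source, hence an isomorphism. ∎

For the rest of this subsection, $T$ is any $A$-torus split by $A_E$. After shrinking, its cocharacter lattice $X_*(T)$ is the cocharacter lattice of every $T_i$, as a $\Gamma$-module.

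**Lemma 2.5.** *Let $j:T_{A_E}\to G_{A_E}$ be a homomorphism. Every $F_\infty$-homomorphism $T_\infty\to G_\infty$ that is $G(E_\infty)$-conjugate to $j_\infty$ lifts to an $A$-homomorphism that is $G(A_E)$-conjugate to $j$.*

*Proof.* The scheme of homomorphisms from a torus to a smooth affine group is smooth, and so is the transporter between two such homomorphisms [SGA3, XI, 4.2 and 5.2]. Lift a point of the first over $A$, and then a point of the second over $A_E$. ∎

Now assume that $k$ is finite, and put $d=|\Gamma|$. Form the cyclic algebra over $A$ attached to the unramified extension of degree $d$, its Frobenius, and the unit $\pi$. All its fibers have invariant $1/d$. It is therefore split by $E_\infty$, and so by $A_E$, since its splittings form a smooth scheme.

The algebra is thus given by a cocycle in $\mathrm{PGL}_d(A_E)=\mathrm{GL}_d(A_E)/A_E^\times$. Let $u\in H^2(\Gamma,A_E^\times)$ be the boundary of this cocycle. Replacing $u$ by its inverse if the sign convention requires it, we find that every $u_i$ is the fundamental class of $E_i/F_i$ [Se, X §5 and XIII §4]. So $u$ defines an extension
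$$1\to A_E^\times\to\mathcal W\to\Gamma\to1$$
whose fibers $\mathcal W_i$, obtained by pushout, are the relative Weil groups of $E_i/F_i$.

**Proposition 2.6.**

1. *Identify each $H^1(F_i,T_i)$ with $X_*(T)_{\Gamma,\rm tors}$ by Tate–Nakayama duality. For $c\in H^1(\Gamma,T(A_E))$, the class $c_i$ is locally constant. Every element of $X_*(T)_{\Gamma,\rm tors}$ arises in this way.*
2. *Let $\mu_i$ be continuous cocycles of $\mathcal W_i$ in $\widehat T=\operatorname{Hom}(X_*(T),\mathbb C^\times)$. Suppose that $\mu_i(w_i)$ is locally constant for each $w\in\mathcal W$. Then the Langlands pairing $\langle\mu_i,t_i\rangle$ is locally constant for each $t\in T(A)$.*

*Proof.* (1) Cup product with $u$ is a map
$$X_*(T)_{\Gamma,\rm tors}=\widehat H^{-1}(\Gamma,X_*(T))\to H^1(\Gamma,T(A_E)).$$
Its composite with specialization at $i$ is the Tate–Nakayama isomorphism. Specialization at $\infty$ is injective by (2.2). Hence the cup product is bijective, and both claims follow.

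(2) The pairing is defined as follows [La]. The transfer
$$H_1(\mathcal W_i,X_*(T))\to H_1(E_i^\times,X_*(T))^\Gamma=T(F_i)$$
is bijective, and one evaluates $\mu_i$ on a cycle representing $t_i$, up to a fixed sign. A cycle involves only finitely many group elements, and transfer commutes with specialization. So it suffices to show that the transfer $H_1(\mathcal W,X_*(T))\to T(A)$ is surjective.

Every cycle for $\mathcal W_\infty$ lifts to $\mathcal W$, because the cycle condition involves only images in $\Gamma$. We may therefore assume $t_\infty=1$. The norm $\operatorname{Res}_{A_E/A}T\to T$ is smooth, so by Corollary 2.2 the element $t$ is the norm of some $t'\in T(A_E)=H_1(A_E^\times,X_*(T))$. The image of $t'$ in $H_1(\mathcal W,X_*(T))$ has transfer $t$. ∎

### 2.3. Parahoric groups and Hecke algebras

A *parahoric model* $\mathcal P$ is the pullback along $z\mapsto\pi$ of a smooth affine $W(k)[[z]]$-group with connected fibers that equals $\mathcal G$ away from $z=0$. We require the $\mathcal P_i$ to be the parahoric group schemes of one fixed point of the standard apartment. By [PZ, Corollary 11.7] there is a closed embedding $\mathcal P\subset\mathrm{GL}_n$, which we fix.

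For finite $k$, the case of the applications, every point of the apartment has such a model by [PZ, Theorem 4.1]. To identify the fiber at a finite $i$, apply that theorem over $\mathcal O_i[z]$ as well. The result is the base change of the group over $W(k)[z]$, since a flat affine model is determined by its restrictions to $\mathcal O_i[z^{\pm1}]$ and $F_i[[z]]$.

Let $k$ be finite and put $J_i=\mathcal P(\mathcal O_i)$. The Iwahori–Weyl group of $G_i$ does not depend on $i$. Each of its elements $w$ has a representative $\dot w\in G(F)$, the product of a cocharacter evaluated at $\pi$ and an element of $\mathcal G(W(k))$. Define a linear map $f\mapsto f_i$ of Hecke algebras by $1_{J_\infty\dot wJ_\infty}\mapsto1_{J_i\dot wJ_i}$.

**Lemma 2.7.** *This map is an algebra isomorphism. It commutes with the Bernstein isomorphisms and, at hyperspecial level, with the Satake isomorphisms.*

*Proof.* The Iwahori–Matsumoto presentation, and the expression of the Bernstein elements in it, depend only on $|k|$ and on the root datum with its Frobenius action [Ro]. This settles the Iwahori case. The Hecke algebra of $J_i$ is cut out of the Iwahori–Hecke algebra by the idempotent proportional to $1_{J_i}$, and these idempotents correspond. Its Bernstein isomorphism is obtained by multiplying by that idempotent [Hai, §3.1]. At hyperspecial level it is the inverse of the Satake isomorphism. ∎

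## 3. Affine Grassmannians over close fields

### 3.1. Bounded parts

Embed $G$ in an affine space by the matrix entries of $g$ and $g^{-1}$. For $D$ as in Lemma 2.1, the *size* $\|g\|$ of $g\in G(D[1/\pi])$ is the least $a\ge0$ such that these coordinates lie in $\pi^{-a}D$. We have
$$\|gh\|\le\|g\|+\|h\|,\qquad\|g^{-1}\|=\|g\|,\qquad\mathcal P(D)=\{g:\|g\|=0\}.$$
Let $\mathrm{Gr}^{\le a}\subset\mathrm{Gr}=\mathrm{Gr}_{\mathcal P}$ be the subsheaf of cosets of size at most $a$.

We use the representability theorem over a single field: *$\mathrm{Gr}_i^{\le a}$ is closed in $\mathrm{Gr}_i$ and is the perfection of a projective $k$-scheme.* See [PR] for $i=\infty$ and [Zh, BS] for finite $i$. The mixed characteristic case is needed only for the finitely many indices lost by shrinking.

### 3.2. Comparison with the constant family

For a perfect $\mathcal O/\pi$-algebra $R$, put $D=W_{\mathcal O}(R)$ and $D'=R[[\pi]]$. We make $D'$ an $\mathcal O$-algebra through $\mathcal O\to\mathcal O_\infty=k[[\pi]]$. Using $D'$ in the definition of $\mathrm{Gr}$ gives the constant family $\mathrm{Gr}'=\mathrm{Gr}_\infty\times_kS$.

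Once the indices $i<B$ are discarded, we have $\mathcal O/\pi^B=(\mathcal O/\pi)[\pi]/\pi^B$. Therefore
$$D/\pi^B=R[\pi]/\pi^B=D'/\pi^B.\tag{3.1}$$
Both $D$ and $D'$ are complete and $\pi$-torsion-free. For $D$, the latter follows from (3.1) for growing $B$ and from the case of a single field.

For $x\in\pi^{-a}D$ and $x'\in\pi^{-a}D'$, write $x\sim_cx'$ if $\pi^ax$ and $\pi^ax'$ agree modulo $\pi^{a+c}$. This makes sense for $B\ge a+c$ and does not depend on $a$. We apply it to tuples coordinatewise. Below, the amount of shrinking never depends on $R$.

**Lemma 3.1.** *Let $a,b\ge0$.*

1. *For each polynomial $P$ over $F$ there is a $c$ such that, after shrinking, $x\sim_cx'$ implies $P(x)\sim_bP(x')$ for all tuples with denominator $\pi^a$.*
2. *After shrinking, every $g\in G(D[1/\pi])$ of size at most $a$ satisfies $g\sim_bg'$ for some $g'\in G(D'[1/\pi])$, necessarily of the same size. The same holds with $D$ and $D'$ exchanged.*

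*Proof.* After shrinking, the coefficients of $P$ agree with their values at $\infty$ to any prescribed precision. So (1) follows from (3.1) by clearing denominators. For (2), choose a tuple $x'$ with $g\sim_cx'$, where $c$ is large. By (1), $x'$ satisfies the equations of $G$ to the precision required in Lemma 2.1. Apply that lemma over $D'$. The converse is symmetric. ∎

**Proposition 3.2.** *Let $a\ge0$. After shrinking, there is a unique isomorphism $\phi:\mathrm{Gr}^{\le a}\to\mathrm{Gr}'^{\le a}$ such that $\phi[g]=[g']$ whenever $g\sim_ag'$.*

*Proof.* Suppose that $g\sim_ag'$ and $h\sim_ah'$, all of size at most $a$. Matrix multiplication gives $g^{-1}h\sim_0g'^{-1}h'$. So one of these products has size $0$ exactly when the other does. That is, $[g]=[h]$ if and only if $[g']=[h']$. By Lemma 3.1(2), the relation $\sim_a$ therefore induces a bijection on cosets. It is natural in $R$, and we sheafify. ∎

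The maps $\phi$ for different $a$ agree where both are defined, and they are the identity over $\infty$.

*Proof of Theorem 1.1(1).* By the proposition, $\mathrm{Gr}^{\le a}$ is the disjoint union of finitely many $\mathrm{Gr}_i^{\le a}$ and a constant family with fiber $\mathrm{Gr}_\infty^{\le a}$. The inclusion $\mathrm{Gr}^{\le a}\subset\mathrm{Gr}^{\le a+1}$ decomposes in the same way. ∎

**Corollary 3.3.** *Each of the following holds after shrinking.*

1. *Given $h\in G(F)$ and $a$, we have $\phi(hx)=h_\infty\phi(x)$ on $\mathrm{Gr}^{\le a}$.*
2. *The Schubert cell $L^+\mathcal P\cdot[\dot w]$ is carried onto the constant family of Schubert cells. In particular it is pfp and locally closed.*
3. *A pfp locally closed subscheme $Z\subset\mathrm{Gr}$ is carried onto $Z_\infty\times S$.*
4. *Given $a$, the scheme $X^{\le a}=X\cap\mathrm{Gr}_{\widetilde{\mathcal P}}^{\le a}$ is carried onto $X_\infty^{\le a}\times S$.*

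*Proof.* Let $P:G\to G$ be a morphism of $F$-schemes. By Lemma 3.1, after shrinking, every $g$ of size at most $a$ has a partner $g'$ with
$$\phi[g]=[g']\quad\text{and}\quad\phi[P(g)]=[P(g')],$$
and conversely. Taking $P(g)=hg$ gives (1). Taking $P(g)=g\dot w$ and $a=0$ gives (2).

On a finite affine cover of some $\mathrm{Gr}'^{\le a}$, the subscheme $\phi(Z)$ is defined by finitely many equations and inequations. Their coefficients in $\mathcal O/\pi$ become constant after shrinking, which gives (3). For (4), work with $\widetilde G$, take $P(g)=g^{-1}\delta\theta(g)$, and use (3). ∎

## 4. Affine Springer fibers over close fields

### 4.1. A bounded fundamental domain

Take $E$ large, with $\tilde k\subset k_E$. Over $E$ we have $\widetilde G=G^r$ and $\theta(g)^{(j)}=g^{(j+1)}$, where superscripts denote components indexed modulo $r$. Put
$$\gamma=(N\delta)^{(0)}=\delta^{(0)}\cdots\delta^{(r-1)}.$$
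If $c=g^{-1}\delta\theta(g)$, then
$$g^{(j+1)}=(\delta^{(j)})^{-1}g^{(j)}c^{(j)},\qquad(g^{(0)})^{-1}\gamma\,g^{(0)}=c^{(0)}\cdots c^{(r-1)}.\tag{4.1}$$
The case $c=\delta$ shows that $t\mapsto t^{(0)}$ identifies $T_E$ with the centralizer of $\gamma$.

After shrinking, Lemma 2.4 gives $\gamma=h\gamma_0h^{-1}$ over $E$, with centralizer $h\mathcal Th^{-1}$. So $T$ is a torus split by $E$. We put $\Lambda=X_*(T)^I$, whose elements are defined over $E^0$. We extend scalars to $k_E$ until the descent step in §4.2.

**Lemma 4.1.** *There is an integer $b$ such that every geometric point of $X$ lies in $\Lambda\cdot X^{\le b}$.*

*Proof.* A geometric point is represented by some $g\in\widetilde G(L)$, where $L$ is a complete discretely valued field over $E^0$ with uniformizer $\pi$. As $Q$ is Eisenstein, $M=L\otimes_{E^0}E$ is a field, with Galois group $I$ over $L$. Normalize its valuation by $v(\pi)=1$.

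Call a point of an affine $E$-scheme of finite type *bounded* if the valuations of its coordinates have a lower bound independent of $L$ and $g$. Fixed morphisms over $E$ preserve boundedness. Since $Z$ is quasi-compact, $c=g^{-1}\delta\theta(g)$ is bounded.

The Iwasawa decomposition of $h^{-1}g^{(0)}$ lets us write $g=ty$, with
$$t\in T(M),\qquad y^{(0)}=huo,\qquad u\in\mathcal U(M),\quad o\in\mathcal G(\mathcal O_M).$$
Replacing $g$ by $y$ does not change $c$. So the second equation of (4.1) shows that $u^{-1}\gamma_0u\gamma_0^{-1}$ is bounded. The map $u\mapsto u^{-1}\gamma_0u\gamma_0^{-1}$ is an automorphism of the scheme $\mathcal U_E$: in root coordinates ordered by height it is triangular, with the units $\alpha(\gamma_0)-1$ on the diagonal. Hence $u$ is bounded. By the first equation of (4.1), so is $y$.

For $\tau\in I$ we have $\tau(g)=g$, so $\tau(t)^{-1}t=\tau(y)y^{-1}$ is bounded. Let $\nu\in X_*(T)_{\mathbb Q}$ be the valuation of $t\in X_*(T)\otimes M^\times$. Then each $\nu-\tau\nu$ is bounded, so $\nu$ is at bounded distance from its $I$-average, which lies in $\Lambda_{\mathbb Q}$. It is therefore at bounded distance from some $\lambda\in\Lambda$. Thus $\lambda(\pi)^{-1}t$ is bounded, and so is $\lambda(\pi)^{-1}g$. ∎

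### 4.2. Proof of Theorem 1.1(2) and (3)

Put $|\lambda|=\max_\chi|\langle\chi,\lambda\rangle|$, where $\chi$ runs over the weights of $T$ in the fixed faithful representation of $\widetilde G$. This is a $\Gamma$-invariant norm on $\Lambda$. The eigenvalues of $\lambda(\pi)$ are the $\pi^{\langle\chi,\lambda\rangle}$, so $|\lambda|\le\|\lambda(\pi)\|$ in every fiber. Hence every geometric point $x$ satisfies
$$|\lambda|\le\|x\|+\|\lambda x\|.\tag{4.2}$$
Applying this to the multiples of $\lambda$ shows that $\Lambda$ acts freely.

Put $Y=X^{\le b}$, with $b$ as in Lemma 4.1, and
$$U=X\smallsetminus\bigcup_{|\lambda|>2b}\lambda Y .$$
By (4.2), each $X^{\le a}$ meets only finitely many of the closed subfunctors $\lambda Y$, so $U$ is open. By (4.2) and Lemma 4.1,
$$Y\subset U\subset\bigcup_{|\lambda|\le2b}\lambda Y\subset X^{\le a}$$
for some $a$. So $U$ is a scheme, and its translates form an open cover of $X$. In other words, $X$ is glued from copies of $U$ indexed by $\Lambda$, along the maps
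$$\lambda:U\cap\lambda^{-1}U\to\lambda U\cap U.\tag{4.3}$$
These intersections are empty unless $|\lambda|\le2a$. The same description, with the same $a$ and $b$, applies to $X'=X_\infty\times S$ and its subschemes $Y'$ and $U'$.

Apply Corollary 3.3(4), and apply Corollary 3.3(1) to the family $E^0$. After shrinking, $\phi$ identifies $X^{\le a}$ with $X'^{\le a}$ and commutes there with the finitely many $\lambda$ of norm at most $2a$. It preserves size, so $\phi(Y)=Y'$. Since
$$U=X^{\le a}\smallsetminus\bigcup_{2b<|\lambda|\le2a}\lambda Y,$$
it carries $U$ onto $U'$, and it respects the maps (4.3). So $\phi|_U$ extends uniquely to a $\Lambda$-equivariant isomorphism $X\simeq X'$. Both $U$ and $\phi$ are defined over $k$. By uniqueness the extension commutes with $\operatorname{Gal}(k_E/k)$, and it descends. This proves (2).

By (2), it suffices to prove (3) for each single fiber. For a discarded index $i$, Lemma 4.1 and the construction of $U$ apply verbatim with the field $F_i$ in place of $F$. The scheme $U_i$ is pfp, being locally closed in $\mathrm{Gr}_i^{\le a}$. The opens $\bigcup_{|\lambda|\le m}\lambda U_i$ are bounded and Galois stable, and they exhaust $X_i$. So $X_i$ is a locally pfp scheme over $k$.

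Finally, $\Lambda\backslash X_i$ is the quotient of $U_i$ by the union of the graphs of the maps (4.3). These graphs are closed, disjoint and finite in number, so they form a closed étale equivalence relation. The quotient is therefore a separated pfp perfect algebraic space, and this property descends to $k$. ∎

## 5. Local constancy of orbital integrals

From now on $k$ is finite. Give volume $1$ to $\widetilde J_i=\widetilde{\mathcal P}(\mathcal O_i)$ and to the kernel of the Kottwitz homomorphism on $T(F_i)$. Put
$$TO_{\delta_i}(f_i)=\int_{T(F_i)\backslash\widetilde G(F_i)}f_i(g^{-1}\delta_i\theta(g))\,dg .$$
Let $\mathcal D_i=\ker(H^1(F_i,T_i)\to H^1(F_i,\widetilde G_i))$. If $c\in\mathcal D_i$ is represented by $\tau\mapsto h^{-1}\tau(h)$, put $\delta_i^c=h\delta_i\theta(h)^{-1}$. We view $\kappa$ as a character of $X_*(T)_{\Gamma,\rm tors}=H^1(F_i,T_i)$ and define
$$TO^\kappa_{\delta_i}(f_i)=\sum_{c\in\mathcal D_i}\kappa(c)^{-1}\,TO_{\delta_i^c}(f_i).$$
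For $\kappa=1$ this is written $STO$. For $r=1$ one writes $O^\kappa$ and $SO$.

*Proof of Theorem 1.2.* We first treat $TO_{\delta_i}(f_i)$. By linearity we may take $f_i=1_{\widetilde J_i\dot w\widetilde J_i}$. Let $Z$ be the Schubert cell of $w$. By Lang's theorem,
$$X_i(k)=\{g\in\widetilde G(F_i)/\widetilde J_i:\ g^{-1}\delta_i\theta(g)\in\widetilde J_i\dot w\widetilde J_i\}.$$
The discrete subgroup $\Lambda^\Gamma\subset T(F_i)$ acts freely on this set. The Kottwitz homomorphism maps $T(F_i)$ onto $(X_*(T)_I)^\Gamma$ and sends $\lambda(\pi)$ to the class of $\lambda$ [Ko, §7]. Integrating over $\Lambda^\Gamma\backslash\widetilde G(F_i)$ and dividing by the volume of $\Lambda^\Gamma\backslash T(F_i)$ gives
$$TO_{\delta_i}(f_i)=\frac{|\Lambda^\Gamma\backslash X_i(k)|}{[(X_*(T)_I)^\Gamma:\Lambda^\Gamma]}.$$
This is locally constant by Theorem 1.1(2).

Next, the map defining $\mathcal D_i$ is the natural map $X_*(T)_{\Gamma,\rm tors}\to\pi_1(\widetilde G)_{\Gamma,\rm tors}$ [KP, Theorem 11.7.7]. So $\mathcal D_i$ is a finite group $\mathcal D$ independent of $i$.

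By Proposition 2.6(1), each $c\in\mathcal D$ is represented in all fibers near $\infty$ by one cocycle in $T(A_E)$. By (2.2), this cocycle is $h^{-1}\tau(h)$ for some $h\in\widetilde G(A_E)$. The $\delta_i^c$ may therefore be taken to be the fibers of $h\delta\theta(h)^{-1}\in\widetilde G(A)$. Apply the first paragraph to these finitely many elements and sum. ∎

## 6. The base change fundamental lemma

*Proof of Theorem 1.3.* Choose a family with $F_\infty=K$, for example $F_i=W(k)[1/p](p^{1/i})$. Extend the group and the parahoric as in §2.3, and write $\delta_\infty,\gamma_\infty$ for the given elements. Lift $\delta_\infty$ to $\delta\in\widetilde G(A)$, and let $T$ be its twisted centralizer. Note that $N\delta\in T(A)$.

Let $j:T_{A_E}\to G_{A_E}$ be the map $t\mapsto t^{(0)}$. For $E$ large, some $G(E_\infty)$-conjugate $\iota_\infty$ of $j_\infty$ sends $N\delta_\infty$ to $\gamma_\infty$. We claim that $\iota_\infty$ is defined over $F_\infty$. The Galois conjugates of $j$ are the other projections, and these are $G$-conjugate to $j$ by (4.1). So each Galois conjugate of $\iota_\infty$ has the form $\operatorname{Int}(x)\circ\iota_\infty$, and it still sends $N\delta_\infty$ to $\gamma_\infty$. Then $x$ centralizes $\gamma_\infty$, so it lies in the torus $\iota_\infty(T_\infty)$. This proves the claim.

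Lift $\iota_\infty$ to $\iota$ by Lemma 2.5, and put $\gamma=\iota(N\delta)\in G(A)$. This lifts $\gamma_\infty$. For $i\gg0$, the element $\gamma_i$ is strongly regular semisimple and is $G(E_i)$-conjugate to the norm of $\delta_i$.

Under the Bernstein isomorphisms, $b$ is induced by the norm map on cocharacters, which does not depend on $i$. So Lemma 2.7 shows that $f_i$ is central and that $b(f_i)=b(f)_i$. Haines's theorem gives
$$STO_{\delta_i}(f_i)=SO_{\gamma_i}(b(f)_i)$$
for large finite $i$. Both sides are locally constant by Theorem 1.2, so the identity holds at $\infty$. ∎

## 7. The endoscopic fundamental lemma

### 7.1. Lifting the data

Again take $F_\infty=K$. The group $H$ comes from $W(k)$, and $\xi$ factors through the Galois group of a finite unramified extension. So $(H,s,\xi)$ defines an endoscopic datum over every $F_i$. We take $E$ large enough to contain that extension. Up to equivalence, we may assume that $s$ is fixed by the Galois action on $\widehat H$ and that $\xi$ identifies the pinned dual tori.

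Lift the given element of $H(K)$ to $\gamma_H\in H(A)$, and let $T$ be its centralizer. The given admissible embedding is a conjugate of a composite
$$T_{E_\infty}\simeq\mathcal T_{H,E_\infty}=\mathcal T_{E_\infty}\subset G_{E_\infty},$$
whose first map is conjugation in $H$. Lemma 2.4 lifts this composite to $A_E$. Lemma 2.5 then lifts the embedding to a map $T\to G$ over $A$ with admissible fibers.

Let $\gamma\in G(A)$ be the image of $\gamma_H$. The roots of $G$ and of $H$ in $X^*(T)$, and the characters defined by $s$, are the same in all fibers near $\infty$.

For a root $\alpha$, let $A_\alpha\subset A_E$ be the ring fixed by its stabilizer, with fibers $F_{\alpha,i}$. Call $\alpha$ *symmetric* if $-\alpha\in\Gamma\alpha$. In that case $A_\alpha$ has an involution $x\mapsto\bar x$. Both $a$-data and $\chi$-data [LS, (2.2), (2.5)] are specified on representatives of the $\Gamma\times\{\pm1\}$-orbits of roots. The only conditions are at symmetric roots: $\bar a_\alpha=-a_\alpha$, and $\chi_\alpha$ restricts on the fixed field of the involution to the quadratic character of the extension. Choose such data at $\infty$.

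If $\alpha$ is not symmetric, lift $a_{\alpha,\infty}$ arbitrarily to $A_\alpha^\times$. If it is symmetric, write $a_{\alpha,\infty}=y_\infty-\bar y_\infty$ by the additive Hilbert 90, lift $y_\infty$ to $y$, and put $a_\alpha=y-\bar y$.

Transport $\chi_{\alpha,\infty}$ to a character $\chi_{\alpha,i}$ through (2.1), applied to $F_{\alpha,\infty}$ with $n$ large. Then
$$\chi_{\alpha,i}(x_i)\ \text{ is locally constant for every }x\in A_\alpha^\times.\tag{7.1}$$
Let $\alpha$ be symmetric. Apply (7.1) to $x\bar x$, where $x$ runs over lifts of a finite set of generators of the group (2.1). This shows that $\chi_{\alpha,i}$ kills all norms for $i\gg0$. Apply it next to an invariant lift of a non-norm. This shows that $\chi_{\alpha,i}$ is nontrivial on the fixed field. Since the norms have index two, the $\chi_{\alpha,i}$ are $\chi$-data.

### 7.2. Transfer factors and the proof of Theorem 1.4

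**Proposition 7.1.** *The factor $\Delta_0(\gamma_{H,i},\gamma_i)$ is locally constant.*

*Proof.* We go through the terms of [LS, §3]. We have $\Delta_{III_1}=1$, because $\gamma$ is the image of $\gamma_H$.

The terms $\Delta_{II}$ and $\Delta_{IV}$ are products, over fixed sets of roots, of
$$\chi_{\alpha,i}\Big(\frac{\alpha(\gamma_i)-1}{a_{\alpha,i}}\Big)\qquad\text{and}\qquad|\alpha(\gamma_i)-1|^{1/2}$$
respectively. They are locally constant by (7.1) and Construction 2.3.

The term $\Delta_I$ is the Tate–Nakayama pairing of $s$ with the cocycle
$$\tau\mapsto h\,x(\tau)\,n(\omega_\tau)\,\tau(h)^{-1}$$
of [LS, (2.3)]. Here $h\in G_{\rm sc}$ conjugates $\mathcal T$ to $T$, the Weyl element $\omega_\tau$ is the class of $h^{-1}\tau(h)$, the map $n$ is the Tits section, and $x(\tau)$ is a product of coroots evaluated at $a$-data. By Lemma 2.4 we may take $h\in G_{\rm sc}(A_E)$. The formula then defines a cochain in $T_{\rm sc}(A_E)$, which is a cocycle because its fibers are. Proposition 2.6(1) applies.

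Finally, $\Delta_{III_2}=\langle\mu_i,\gamma_i\rangle$, where $\mu_i$ compares the two embeddings of ${}^LT_i$ in ${}^LG_i$ given by the $\chi$-data. For $w\in\mathcal W_i$ with image $\tau\in\Gamma$, the formulas of [LS, (2.5), (2.6), (3.5)] express it as a finite product
$$\mu_i(w)=m(\tau)\prod_j\beta_j\Big(\chi_{\alpha_j,i}\big(\operatorname{Ver}(v_j\,w\,v_j')\big)\Big).$$
The ingredients are the following.

- The element $m(\tau)\in\widehat T$ is built from $\xi$, Tits lifts and gauge signs. It does not depend on $i$, and neither do the roots $\alpha_j$ or the cocharacters $\beta_j$ of $\widehat T$.
- The elements $v_j,v_j'$ are words, prescribed by $\tau$, in chosen lifts of elements of $\Gamma$ to $\mathcal W_i$. The product $v_jwv_j'$ fixes $\alpha_j$.
- The map $\operatorname{Ver}$ is the transfer from the stabilizer of $\alpha_j$ to $E_i^\times$. It takes values in $F_{\alpha_j,i}^\times$ and is the reciprocity map.

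Choose the lifts once and for all in $\mathcal W$. For $w\in\mathcal W$, each argument of $\chi_{\alpha_j,i}$ is then the fiber of an element of $A_{\alpha_j}^\times$. By (7.1), $\mu_i(w_i)$ is locally constant, and Proposition 2.6(2) applies. ∎

*Proof of Theorem 1.4.* Under the Satake isomorphisms $b_\xi$ is pullback along $\xi$. So $b_\xi(f_i)=b_\xi(f)_i$ by Lemma 2.7. The theorem in characteristic zero gives
$$\Delta_0(\gamma_{H,i},\gamma_i)\,O^\kappa_{\gamma_i}(f_i)=SO_{\gamma_{H,i}}(b_\xi(f)_i)$$
for large finite $i$. All three quantities are locally constant, by Proposition 7.1 and Theorem 1.2. The identity therefore holds at $\infty$. ∎
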